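# Blind functional deconvolution: exact minimax risk when the equation is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** In functional deconvolution, an initial or boundary condition $f$ is recovered from a noisy solution $e^{-uL}f$, $a\le u\le b$, of a known equation. We solve this problem when $L$ is an unknown nonnegative self-adjoint operator and the one solution is the only data.

A single estimator attains the known-operator rate over Besov balls, together with the exact local minimax constant. The price of not knowing $L$ is an elliptic integral that depends on $L$ only through the Weyl density of its spectrum. For the heat equation there is no price in dimension one, the price depends on the area in dimension two, and it is independent of the geometry in higher dimensions. The same integral gives the exact polynomial rates for estimating the solution at any positive time. The price disappears if the unknown is a convolution kernel or an isotropic Gevrey conductivity. The proofs rest on a sharp logarithmic convexity inequality between solutions of two different equations.

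We also find the minimax rate for every number of discrete snapshots. One snapshot suffices when $L$ is known, but a number growing with the sample size is necessary when it is not.

## 1. Introduction

This paper concerns the recovery of a function $f\in L^2(X)$ from the observations
$$
y(u,t)=(e^{-uL}f)(t)+n^{-1/2}z(u,t),\qquad u\in U=[a,b],\ t\in X. \tag{1.1}
$$
Here $0<a<b<\infty$, $z$ is Gaussian white noise on $U\times X$, and $L$ is a nonnegative self-adjoint operator on $L^2(X)$. The operator is unknown, and no other data are available.

When $L$ is a Fourier multiplier on the circle, (1.1) is a functional deconvolution model in the sense of Pensky and Sapatinas (2009), and it contains the heat and Laplace problems that motivated their work. For a known kernel, they found the minimax rates over Besov balls and showed that, under uniformity conditions, a single value of $u$ gives the same rate as the continuum. They doubted that one could adapt even to the decay exponent of a super-smooth kernel. Sharp asymptotics for known equations are due to Golubev and Khasminskii (1999).

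The statistical literature on unknown operators usually supplies a second, noisy observation of the operator [Efromovich and Koltchinskii (2001), Cavalier and Hengartner (2005), Hoffmann and Reiss (2008), Trabs (2018)]. Deterministic stability estimates for recovering a coefficient together with the initial condition are given by Yamamoto and Zou (2001) and Klibanov (2026), among others. Closest in aim are Katz, Giordano and Batenkov (2024) and Katz, Batenkov and Giordano (2025), who analyze exponential fitting for the leading modes of an unknown reaction–diffusion equation. To our knowledge, the minimax risk in (1.1) has not been determined before.

Consider also the discrete model in which $M$ snapshots share the same total information:
$$
y_l(t)=(e^{-u_lL}f)(t)+(M/n)^{1/2}z_l(t),\qquad u_l\in U,\ l=1,\dots,M, \tag{1.2}
$$
where the $z_l$ are independent white noises on $X$.

Let $\kappa\in[0,\infty]$ be the asymptotic number of eigenvalues of $L$ per unit length. We show that, over functions with $\|(I+L)^\sigma f\|\le A$, the local minimax risk in (1.1) is asymptotic to
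$$
A^2\Big(\frac{2a_\kappa}{\ln n}\Big)^{2\sigma},\qquad 
a_\kappa=2\kappa\tanh\frac a{2\kappa}\;K\!\left(\frac{\tanh(a/2\kappa)}{\tanh(b/2\kappa)}\right). \tag{1.3}
$$
Here $K$ is the complete elliptic integral of the first kind, and the limiting values are $a_0=a$ and $a_\infty=aK(a/b)$. For a known operator, $a_\kappa$ is replaced by $a$. Our estimator attains (1.3) without knowing $L$, $\kappa$, $\sigma$ or $A$.

The main tool is a stability estimate for $e^{-uL}f-e^{-uL'}f'$, in which $L'$ is an arbitrary nonnegative self-adjoint operator. For $L'=L$ this is classical logarithmic convexity [Agmon and Nirenberg (1963)]. For $\kappa=\infty$ it is the two-constants theorem, whose use for semigroups goes back to Krein and Prozorovskaya (1960); see Demanet and Townsend (2019) and Brown and Grabovsky (2024) for related extrapolation problems. What is new is that the density of just one of the two spectra improves the exponent, and that the improved exponent is sharp. We borrow Turán's (1984) power sum method and the orthogonal transformations used for Krylov lower bounds [Nemirovsky (1991)]. Eigenvalue density plays a related role in the analysis of the Lanczos method by Kuijlaars (2000).

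Section 2 constructs the estimator. Sections 3 and 4 give the minimax lower and upper bounds. Examples follow in Section 5, and Section 6 compares the continuous and discrete models. Section 7 contains the proofs.

## 2. Construction of an estimator

Let $\mathcal H=L^2(X)$ be real, separable and infinite-dimensional, with a fixed orthonormal basis $(e_m)$. Put $T=\frac12\ln n$, and let $\|\cdot\|_U$ be the norm of $L^2(U;\mathcal H)$.

A *trajectory* is a function $h(u)=e^{-uL}f$ with $L$ nonnegative and self-adjoint. It is holomorphic and bounded by $\|f\|$ on $\mathbb C_+=\{\operatorname{Re}u>0\}$.

Choose $P_n=n^{o(1)}$, and let $\Pi_n$ be the projection on $e_1,\dots,e_{P_n}$. We assume that the true operator is smoothing:
$$
\|(I-\Pi_n)e^{-aL}\|\le n^{-1}. \tag{2.1}
$$
For an elliptic operator with smooth coefficients on a torus and the trigonometric basis, the left side is $O(P_n^{-k})$ for every $k$, so a suitable $P_n$ exists. Remark 3 treats rough coefficients.

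First, let $\hat h$ be the empirical projection of $y$ on the functions $p(u)e_m(t)$, where $m\le P_n$ and $p$ is a polynomial of degree less than $D_n=\lceil T^2\rceil$. Put $\rho_n=2(D_nP_n/n)^{1/2}=e^{-T+o(T)}$.

Next, collect all trajectories that fit the data:
$$
\mathcal C_n=\{h'=e^{-uL'}f':\ L'\ge0\text{ self-adjoint},\ \|f'\|\le T,\ \|h'-\hat h\|_U<2\rho_n\}. \tag{2.2}
$$
Let $\tilde h$ be any element of $\mathcal C_n$. For $u>0$, we estimate $h(u)$ by $\tilde h(u)$.

Finally, to reach $u=0$ we use the Taylor polynomial of degree $m$ at the point $1/q$:
$$
S_{q,m}h=\sum_{j=0}^m\frac{(-1/q)^j}{j!}h^{(j)}(1/q)=\chi_{q,m}(L)f,\qquad
\chi_{q,m}(\lambda)=\mathbb P\{\mathrm{Poisson}(\lambda/q)\le m\}. \tag{2.3}
$$
This is a smooth spectral cutoff at $\lambda\approx qm$ that can be computed without $L$. Call a pair of positive integers $(q,m)$ admissible if $m\ge\sqrt T$, $qm\le T^2$ and
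$$
\sup_{h',h''\in\mathcal C_n}\|S_{q,m}(h'-h'')\|\le e^{-\sqrt T}.
$$
Let $(\hat q,\hat m)$ be an admissible pair with the largest product, and set
$$
\hat f=S_{\hat q,\hat m}\tilde h. \tag{2.4}
$$
If a required choice is impossible, the estimator is zero. All choices can be made measurably by using a fixed countable dense set of trajectories.

## 3. Minimax lower bounds for the $L^2$-risk

We work near a reference operator $L_*\ge0$ with discrete spectrum, which the estimator does not know. Assume that, for some $c_0,\gamma>0$,
$$
\lambda_j(L_*)\sim c_0j^{\gamma},\qquad \|(I-\Pi_n)e^{-\sqrt{L_*}}\|\le n^{-2}\quad\text{for large }n. \tag{3.1}
$$
The first condition is Weyl's law. The second strengthens (2.1) and holds for the same reason. The *Weyl density* $\kappa$ equals $0$, $1/c_0$ or $\infty$ according as $\gamma>1$, $\gamma=1$ or $\gamma<1$.

For $0<\delta<1$, let $\mathcal L_n(\delta)$ consist of the nonnegative self-adjoint operators $L$ that satisfy (2.1) and, as quadratic forms,
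$$
(1-\delta)(I+L_*)\le I+L\le(1+\delta)(I+L_*).
$$
Write $E_L(\lambda)$ for the spectral projection on $[\lambda,\infty)$. For $\sigma,A>0$ define the Besov ball
$$
B^\sigma(L,A)=\{f:\ \|E_L(\lambda)f\|\le A(1+\lambda)^{-\sigma}\text{ for all }\lambda\ge0\}.
$$
It contains the Sobolev ball $\{\|(I+L)^\sigma f\|\le A\}$. For $u\ge0$, the minimax risk is
$$
R_n(u,\delta)=\inf_{\hat\xi}\ \sup_{L\in\mathcal L_n(\delta)}\ \sup_{f\in B^\sigma(L,A)}\mathbb E\|\hat\xi-e^{-uL}f\|^2 .
$$

We now define the exponent that governs the problem. For $\kappa=0$, put $\omega_0(u)=\min(\operatorname{Re}u/a,1)$ and $a_0=a$. For $\kappa>0$, put $\zeta(u)=2\kappa\tanh(u/2\kappa)$, with $\zeta(u)=u$ if $\kappa=\infty$. On the strip
$$
\mathcal S_\kappa=\{\operatorname{Re}u>0,\ |\operatorname{Im}u|\le\pi\kappa\},
$$
let $\omega_\kappa(u)$ be the harmonic measure at $\zeta(u)$ of the slit $[\zeta(a),\zeta(b)]$ in $\mathbb C_+$. Extend $\omega_\kappa$ to $\mathbb C_+$ by making it constant on vertical half-lines outside the strip.

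Let $k=\zeta(a)/\zeta(b)$ and
$$
F(x)=\int_0^x\frac{ds}{\sqrt{(1-s^2)(1-k^2s^2)}},\qquad K(k)=F(1).
$$
The map $\zeta\mapsto F(\zeta/\zeta(a))$ takes the first quadrant onto a rectangle, with the imaginary axis and the slit going to opposite sides. Hence, for real $u$,
$$
\omega_\kappa(u)=\begin{cases}F(\zeta(u)/\zeta(a))/K(k),&0<u\le a,\\ 1,&a\le u\le b,\\ F(\zeta(b)/\zeta(u))/K(k),&u\ge b.\end{cases} \tag{3.2}
$$
With $a_\kappa=\zeta(a)K(k)$, as in (1.3), we also obtain
$$
\omega_\kappa(u)=(1+o(1))\operatorname{Re}u/a_\kappa\qquad(u\to0,\ u\in\mathbb C_+). \tag{3.3}
$$

**Theorem 1.** *Assume (3.1). For every $0<\delta<1$ and $u>0$,*
$$
\liminf_{n\to\infty}(\ln n)^{2\sigma}R_n(0,\delta)\ge A^2(2a_\kappa)^{2\sigma},\qquad R_n(u,\delta)\ge n^{-\omega_\kappa(u)-o(1)}.
$$
*If $L=L_*$ is known, the same bounds hold with $a_0$ and $\omega_0$. All these bounds remain valid over Sobolev balls.*

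**Remark 1.** We have $a_\kappa>a$ for every $\kappa>0$. For finite $\kappa$ this follows from $k>\tanh(a/2\kappa)$ and $xK(x)>\operatorname{artanh}x$. The least favorable operators are finite-rank perturbations of $L_*$.

## 4. Minimax upper bounds for the $L^2$-risk

The upper bounds follow from a deterministic estimate. In it, $T\to\infty$ along a sequence, and the operators and initial conditions may depend on $T$.

**Theorem 2.** *Let $h=e^{-uL}f$ and $h'=e^{-uL'}f'$ be trajectories with*
$$
\|f\|+\|f'\|\le e^{o(T)},\qquad \|h-h'\|_U\le e^{-T+o(T)}.
$$
*Let $\kappa\in[0,\infty]$. If $\kappa<\infty$, assume that $L$ has discrete spectrum and that its counting function satisfies $N(Tx)/T\to\kappa x$ for every $x>0$. Then, locally uniformly in $\mathbb C_+$,*
$$
\|h(u)-h'(u)\|\le\exp\{-T\omega_\kappa(u)+o(T)\}. \tag{4.1}
$$

Thus, for a fixed $L$ of Weyl density $\kappa$ and any $u>0$ and $0<\eta<\omega_\kappa(u)$,
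$$
\|e^{-uL}f-e^{-uL'}f'\|\le C\,\|h-h'\|_U^{\omega_\kappa(u)-\eta}\qquad(\|f\|,\|f'\|\le1),
$$
with $C$ independent of $L'$. When $\kappa=0$, the classical exponent $u/a$ therefore survives an arbitrary change of the equation.

**Theorem 3.** *Assume (3.1), and let $\delta_n\to0$. For every $\ell<1/a_\kappa$ there is $c>0$ such that, for large $n$ and uniformly over $L\in\mathcal L_n(\delta_n)$ and $\|f\|\le A$,*
$$
\big(\mathbb E\|\hat f-f\|^2\big)^{1/2}\le\|E_L(\ell T)f\|+e^{-c\sqrt T}. \tag{4.2}
$$
*Moreover, for every $u>0$ and with the same uniformity,*
$$
\mathbb E\|\tilde h(u)-e^{-uL}f\|^2\le n^{-\omega_\kappa(u)+o(1)}. \tag{4.3}
$$

Theorems 1 and 3 match. If $\delta_n\to0$ sufficiently slowly, then
$$
R_n(0,\delta_n)\sim A^2\Big(\frac{2a_\kappa}{\ln n}\Big)^{2\sigma},\qquad R_n(u,\delta_n)=n^{-\omega_\kappa(u)+o(1)}\quad(u>0).
$$
The same estimators attain these risks for all $L_*$ satisfying (3.1) and all $\sigma$ and $A$.

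Structural information about the operator can remove the price altogether. Consider two classes.

- **(I)** The operators that are diagonal in the basis $(e_m)$. For the trigonometric basis, these include the generators of all symmetric convolution semigroups.
- **(II)** The operators $-\nabla\cdot(\theta\nabla)$ on the torus $\mathbb T^d$, $d\ge1$, where $\theta\ge1/G$ and $\|\partial^\alpha\theta\|_\infty\le G^{|\alpha|+1}(|\alpha|!)^\varsigma$ for all $\alpha$. The constants $G,\varsigma\ge1$ are fixed.

**Theorem 4.** *Let $L$ belong to class (I) or (II) and satisfy (2.1) for large $n$. Restrict $L'$ in (2.2) to the same class. Then (4.2) and (4.3) hold with $\kappa=0$, uniformly over $\|f\|\le A$, whatever the Weyl density of $L$.*

So, under Weyl's law, an unknown kernel or an unknown Gevrey conductivity costs nothing in any dimension, even in the leading constant.

**Remark 2.** Finding $\tilde h$ in (2.2) is a convex problem. Let $\mu$ be the spectral measure of $f'$ for $L'$. It determines $h'$ up to an isometry. The Gram operator $Q_\mu$ of $h'$ on $L^2(U)$ has kernel $\int e^{-(u+v)\lambda}d\mu(\lambda)$. If $\hat Q$ is the Gram operator of $\hat h$, the Procrustes formula shows that the minimum of $\|h'-\hat h\|_U^2$ over isometries is
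$$
\operatorname{tr}Q_\mu+\operatorname{tr}\hat Q-2\operatorname{tr}(\hat Q^{1/2}Q_\mu\hat Q^{1/2})^{1/2},
$$
which is convex in $\mu$. Related fits appear in physics-informed dynamic mode decomposition [Baddoo et al. (2023)].

**Remark 3.** For $\kappa=\infty$, the proof of Theorem 2 uses only holomorphy and boundedness. If (2.1) fails, let $\mathcal C_n$ consist of all holomorphic functions on $\mathbb C_+$ that are bounded by $T$ and fit the data, and truncate $\hat f$ at norm $T$. Applied to $\Pi_nh$, the proof of Theorem 3 gives (4.2) with $\kappa=\infty$ and the extra term $\|(I-\Pi_n)f\|$. This holds for every nonnegative self-adjoint $L$, including elliptic operators with merely measurable coefficients.

## 5. Examples

**Example 1** (*Heat conduction in an unknown ring*). Let $L_*=-\partial_t(\theta\,\partial_t)+V$ on the circle, with smooth $\theta>0$ and $V\ge0$. Then $\gamma=2$ and $\kappa=0$. Without any knowledge of $\theta$ or $V$, the estimator (2.4) attains the exact minimax risk of the known equation.

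The usual Besov ball $B^s_{p,q}(A)$ is contained in $B^{s^*/2}(L_*,CA)$, where $s^*=s+1/2-1/\min(p,2)>0$. Hence the rate $(\ln n)^{-s^*}$, obtained by Pensky and Sapatinas (2009) for the known heat kernel, holds in the blind problem. The temperature at any time $u\ge a$, including future times, is estimated at the rate $n^{-1+o(1)}$.

**Example 2** (*Heat conduction in higher dimensions*). Let $L_*$ be the Laplacian of a closed $d$-dimensional manifold $X$, so that $\gamma=2/d$. If $d=2$, then $\kappa=\mathrm{area}(X)/4\pi$, and (1.3) depends on the geometry only through the area.

If $d\ge3$, then $\kappa=\infty$, and the risk for $f$ is multiplied by $K(a/b)^{2\sigma}$. This factor stays above $(\pi/2)^{2\sigma}$ however long the observation lasts. At positive times outside $U$, the rate itself changes. For $b=2a$, the rates at $u=a/2$ and at $u=2b$ are both about $n^{-0.314}$, whereas for a known operator they are $n^{-1/2}$ and $n^{-1}$.

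**Example 3** (*Boundary condition for the Laplace equation*). The bounded harmonic extension of a $1$-periodic function is $e^{-uL_*}f$ with $L_*=(-\partial_t^2)^{1/2}$. The eigenvalues are $2\pi|m|$, $m\in\mathbb Z$, so $\kappa=1/\pi$ and
$$
a_\kappa=\frac2\pi\tanh\frac{\pi a}2\;K\!\left(\frac{\tanh(\pi a/2)}{\tanh(\pi b/2)}\right).
$$
The known-kernel rate $(\ln n)^{-2s^*}$ over $B^s_{p,q}(A)$ is again attained. If the unknown operator is known to be translation invariant, Theorem 4 restores the constant as well.

## 6. Discussion: continuous versus discrete data

When $L$ is known, a spectral cutoff applied to one snapshot attains the rate $(\ln n)^{-2\sigma}$, so functional data do not improve the rate. In the blind problem they do. Let $R_{n,M}(\delta)$ be the minimax risk for $f$ in model (1.2), over the same parameters as in Section 3, minimized over the points $u_1,\dots,u_M\in U$. Repetitions are allowed.

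**Theorem 5.** *Assume (3.1), fix $0<\delta<1$, and put $\bar\gamma=\max(\gamma,1)$. For all large $n$ and all $M\ge1$,*
$$
R_{n,M}(\delta)\asymp\Lambda^{-2\sigma},\qquad \Lambda=\min\{\ln n,\ M^{\bar\gamma}\},
$$
*with constants independent of $n$ and $M$.*

Thus a bounded number of snapshots does not even permit uniform consistency. The continuous rate is reached if and only if $M\gtrsim(\ln n)^{1/\bar\gamma}$. This means order $\sqrt{\ln n}$ snapshots in Example 1, and order $\ln n$ in Examples 2 and 3.

Our results do not cover the wave equation or non-self-adjoint generators. Also, the least favorable operators in Theorem 1 are nonlocal. For general anisotropic differential operators in dimension $d\ge2$, our bounds place the exact constant between those given by $a$ and $a_\kappa$, and we do not determine it.

## 7. Proofs

Throughout, $C$ and $c$ are positive constants that may change from line to line. Standard facts about subharmonic functions can be found in Ransford (1995).

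### 7.1. Auxiliary statements

For $0<\kappa<\infty$, put $z=e^{-u/\kappa}$ and $\Gamma=[e^{-b/\kappa},e^{-a/\kappa}]$. Let $\omega^\circ$ be the harmonic measure of $\Gamma$ in the unit disc. Since $\zeta=2\kappa(1-z)/(1+z)$, we have $\omega_\kappa(u)=\omega^\circ(z)$ on $\mathcal S_\kappa$.

**Lemma 1.** *For $0<\kappa<\infty$, the function $\omega_\kappa(x+iy)$ is nonincreasing in $|y|$ and is $C^1$ near the lines $|y|=\pi\kappa$.*

*Proof.* Let $0<\vartheta<\pi$, and let $z^*$ be the reflection of $z$ in the line through $0$ and $e^{i\vartheta}$. On the half-disc containing $\Gamma$, the function $\omega^\circ(z)-\omega^\circ(z^*)$ is superharmonic and has zero boundary values, so it is nonnegative. This gives monotonicity in $|\arg z|$. By symmetry, $\partial_y\omega_\kappa=0$ on $|y|=\pi\kappa$, which gives the second claim. ∎

Write $\|p\|_1$ for the sum of the absolute values of the coefficients of a polynomial $p$.

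**Lemma 2.** *Let $0<\kappa<\infty$ and $0<\eta<1$. As $T\to\infty$, each of the following properties is attained by real polynomials $p$ of degree $O(T)$ with $\max_\Gamma|p|\le e^{-(1+\eta)T+o(T)}$.*

*(a) $1/2\le\|p\|_1\le CT$, and $|p(e^{-u/\kappa})|=e^{-(1+\eta)T\omega_\kappa(u)+o(T)}$ for each fixed $u>0$ outside $U$.*

*(b) For a given $\ell>(1+\eta)/a_\kappa$, $\|p-z^m\|_1\le e^{-cT}$, where $m=\lceil\kappa\ell T\rceil$.*

*Proof.* The function $\omega^\circ$ is the Green potential of a finite measure $\mu$ on $\Gamma$. Choose $O(T)$ points $x_i\in\Gamma$ with $T^{-1}\sum\delta_{x_i}\to(1+\eta)\mu$ weakly, and put $B(z)=\prod(z-x_i)/(1-x_iz)$. Then
$$
T^{-1}\ln|B|\to-(1+\eta)\omega^\circ
$$
locally uniformly on the closed disc minus $\Gamma$. The maximum principle on curves close to $\Gamma$ gives $\max_\Gamma|B|\le e^{-(1+\eta)T+o(T)}$.

Fix $1<r_1<e^{a/\kappa}$. On $|z|\le r_1$, the function $B$ is holomorphic and bounded by $e^{CT}$. Truncating the Taylor series of any such function at a suitable degree $O(T)$ changes it by at most $e^{-3T}$ on the unit disc. Truncating $B$ proves (a).

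For (b), use (3.3) to choose $x_0\in(0,a)$ with $(1+\eta)\omega_\kappa(x_0)<\ell x_0$. Write $z^m/B=g+g_-$, where $g$ is a polynomial and $g_-$ has its poles in $\Gamma$ and vanishes at infinity. By Lemma 1, on the circle $|z|=e^{-x_0/\kappa}$,
$$
|z^m/B|\le\exp\{-\ell Tx_0+(1+\eta)T\omega_\kappa(x_0)+o(T)\}\le e^{-cT}.
$$
This circle encloses $\Gamma$, so Cauchy's formula gives $|g_-|\le Ce^{-cT}$ for $|z|\ge1$. Hence $|g|\le2$ on the unit disc.

The function $r=Bg_-=z^m-Bg$ is holomorphic and bounded by $e^{CT}$ on $|z|\le r_1$. It satisfies $|r|\le Ce^{-cT}$ on $|z|=1$, and $|z^m-r|\le2|B|$ on $\Gamma$. Take $p$ to be $z^m$ minus the truncation of $r$. ∎

**Lemma 3.** *Let $x_1,\dots,x_J$ be distinct real numbers smaller than $x_*$, and let $t_1,\dots,t_J\ge t_0$ be distinct. There are unique $c_j$ such that $e^{-x_*t}=\sum_jc_je^{-x_jt}$ at $t=t_1,\dots,t_J$, and*
$$
|c_j|\le e^{-t_0(x_*-x_j)}\prod_{i\ne j}\frac{|x_*-x_i|}{|x_j-x_i|}.
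$$

*Proof.* Real exponentials form a Chebyshev system, which gives existence and uniqueness. Apply $\prod_{i\ne j}(\partial_t+x_i)$ to the difference of the two sides. By Rolle's theorem, each factor removes at most one zero, so the resulting two-term sum vanishes at some $t\ge t_0$. Solve that equation for $c_j$. ∎

### 7.2. Lower bounds

**Proof of Theorem 1.** If two admissible trajectories satisfy $n\|h_0-h_1\|_U^2\to0$, the total variation distance between the laws of the data tends to zero. Hence
$$
R_n(u,\delta)\ge\big(\tfrac14-o(1)\big)\|h_0(u)-h_1(u)\|^2. \tag{7.1}
$$

*Known operator.* By (3.1), $L_*$ has a unit eigenvector $\psi$ with eigenvalue $\lambda\ge T/a$ and $\lambda\sim T/a$. Take $f=\pm A(1+\lambda)^{-\sigma}\psi$. Then $n\|h_0-h_1\|_U^2=O(\lambda^{-2\sigma})$, and (7.1) gives the bounds for $0\le u<a$. For $u\ge a$, take $\pm(nT)^{-1/2}$ times the first eigenvector. This also settles the blind problem when $\kappa=0$ or $u\in U$.

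The remaining cases use two constructions.

*Moving eigenvalues.* Let $\gamma'>\gamma$ and $c'>0$, or let $(\gamma',c')=(\gamma,c_0)$. For $j\ge j_0$ with $j_0$ large, the indices $i(j)=\lceil(c'j^{\gamma'}/c_0)^{1/\gamma}\rceil$ are distinct and exceed $1$. Also $\lambda_{i(j)}(L_*)\sim c'j^{\gamma'}$. For any finite set of such $j$, replace these eigenvalues by $c'j^{\gamma'}$ and keep the eigenvectors. If $j_0=j_0(\delta)$ is large enough, the resulting operator $L_0$ satisfies
$$
-\tfrac\delta2(I+L_*)\le L_0-L_*\le\tfrac\delta2(I+L_*).
$$

*Rotating eigenvectors.* Let $\mu_j$ and $\psi_j$ be the moved eigenvalues and their eigenvectors. Let $\psi'$ be the first eigenvector of $L_*$, and let $\bar\mu$ bound all the eigenvalues involved. Given $\phi(u)=\sum\nu_je^{-\mu_ju}$ with $\sum|\nu_j|=1$, put
$$
f_0=A'\sum|\nu_j|^{1/2}\psi_j,\qquad e=\sum\operatorname{sgn}(\nu_j)|\nu_j|^{1/2}\psi_j,\qquad 
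A'=A\Big(\sum|\nu_j|(1+\mu_j)^{2\sigma}\Big)^{-1/2}.
$$
Let $V$ be the rotation by an angle $\vartheta\in(0,\pi]$ in the plane spanned by $e$ and $\psi'$. Set $L_1=VL_0V^*$ and $f_1=Vf_0$.

Both pairs satisfy $\|(I+L_i)^\sigma f_i\|=A$. We have $h_1(u)=Vh_0(u)$, $\langle h_0(u),e\rangle=A'\phi(u)$ and $\langle h_0(u),\psi'\rangle=0$. Therefore
$$
\|h_0(u)-h_1(u)\|=2A'\sin(\vartheta/2)\,|\phi(u)|,\qquad \|L_1-L_0\|\le2\bar\mu\vartheta. \tag{7.2}
$$
Suppose that $\vartheta=\pi$ and that one coefficient is $\nu_*=1-\epsilon>0$. Then $V$ is within $2\sqrt\epsilon$ of the rotation by $\pi$ in the plane of $\psi_*$ and $\psi'$, and that rotation commutes with $L_0$. In this case,
$$
\|L_1-L_0\|\le4\bar\mu\sqrt\epsilon,\qquad\phi(0)\ge1-2\epsilon. \tag{7.3}
$$

If $\bar\mu=O(T)$, both $L_i$ leave invariant a span of eigenvectors of $L_*$ with eigenvalues $O(T)$, and they agree with $L_*$ on its complement. So $\|e^{\sqrt{L_*}}e^{-aL_i}\|\le e^{C\sqrt T}$, and (3.1) implies (2.1). If in addition $\|L_1-L_0\|\le\delta/2$, both operators belong to $\mathcal L_n(\delta)$.

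*The case $0<\kappa<\infty$.* Move $O(T)$ eigenvalues to the lattice $\{j/\kappa:j\ge j_0\}$, and take
$$
\phi(u)=z^{j_0}p(z)/\|p\|_1,\qquad z=e^{-u/\kappa},
$$
with $p$ from Lemma 2. By (7.2), $n\|h_0-h_1\|_U^2\to0$.

For $u>0$ outside $U$, use part (a) and $\vartheta=T^{-2}$. Then $\|L_1-L_0\|\to0$ and $A'\ge cT^{-\sigma}$, so (7.1) gives $R_n(u,\delta)\ge n^{-(1+\eta)\omega_\kappa(u)-o(1)}$.

For $u=0$, use part (b) and $\vartheta=\pi$. Then (7.3) applies with $\epsilon\le Ce^{-cT}$, and $A'\sim A(\ell T)^{-\sigma}$. Hence $R_n(0,\delta)\ge(1-o(1))A^2(\ell T)^{-2\sigma}$. Let $\eta\downarrow0$ and $\ell\downarrow1/a_\kappa$.

*The case $\kappa=\infty$.* Here $\gamma<1$, so eigenvalues can be moved to the lattice $\{j/\kappa'\}$ for any finite $\kappa'$. The preceding argument gives the bounds with $\kappa'$ in place of $\kappa$. Let $\kappa'\to\infty$ in (1.3) and (3.2). ∎

### 7.3. Upper bounds

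**Proof of Theorem 2.** Put $w=h-h'$ and
$$
v(u)=\limsup_{T\to\infty,\ u'\to u}T^{-1}\ln\|w(u')\|.
$$
This function is upper semicontinuous and nonpositive, and $v(\bar u)=v(u)$. By Fatou's lemma it inherits the sub-mean inequality from $\ln\|w\|$, so it is subharmonic or identically $-\infty$. Since $\omega_\kappa$ is continuous, (4.1) is equivalent to $v\le-\omega_\kappa$.

*Step 1: $v\le-1$ on $U$.* The function $w$ is holomorphic and bounded by $e^{o(T)}$ on $\mathbb C_+$. By Bernstein's approximation theorem, there is a polynomial $p$ of degree $D=O(T)$ within $e^{-2T}$ of $w$ on a fixed complex neighborhood of $U$. Then
$$
\max_U\|p\|\le CD\|p\|_U\le e^{-T+o(T)}.
$$
The Bernstein–Walsh inequality gives $\|p(u')\|\le e^{Dg(u')}\max_U\|p\|$, where the Green function $g$ is continuous and vanishes on $U$. This proves the claim. For $\kappa=\infty$, the two-constants theorem now completes the proof.

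*Step 2: for $\kappa<\infty$,*
$$
v(x+iy)\le\max_{|y'|\le\pi\kappa}v(x+iy')\qquad(x>0,\ y\in\mathbb R). \tag{7.4}
$$
For $\tau>0$ and points $\xi_j=\xi_0+ij\tau$ of $\mathbb C_+$, put
$$
G_j=w(\xi_{j+1})-e^{-i\tau L'}w(\xi_j)=(e^{-i\tau L}-e^{-i\tau L'})h(\xi_j). \tag{7.5}
$$
The trajectory $h'$ has cancelled. Since $e^{-i\tau L'}$ is unitary,
$$
\|w(\xi_l)\|\le\|w(\xi_0)\|+\sum_{j<l}\|G_j\|. \tag{7.6}
$$

Fix $R>0$ and take $\tau=2\pi/(RT)$. Let $\lambda_1,\dots,\lambda_J$ be the eigenvalues of $L$ in $[0,RT]$, and put $Q(z)=\prod_{j\le J}(z-e^{-i\tau\lambda_j})$. Then $J\tau\to2\pi\kappa$. The counting measure of the zeros of $Q$, divided by $T$, converges to $\kappa R$ times the uniform distribution on the unit circle. So for each $r>1$,
$$
T^{-1}\ln|Q(s)|\to\kappa R\ln r\quad\text{uniformly on }|s|=r.
$$
The remainder of $z^m$ modulo $Q$ is
$$
r_m(z)=\sum_{j<J}r_{mj}z^j=\frac1{2\pi i}\oint_{|s|=r}\frac{s^m}{Q(s)}\,\frac{Q(s)-Q(z)}{s-z}\,ds .
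$$
On $|z|=1$ we have $|Q(z)|\le\max_{|s|=r}|Q(s)|$, and therefore $|r_m(z)|\le r^me^{o(T)}$. As $r>1$ is arbitrary, $\sum_j|r_{mj}|\le e^{o(T)}$ uniformly for $m=O(T)$.

Put $Z=e^{-i\tau L}$. By (7.5),
$$
G_m-\sum_{j<J}r_{mj}G_j=(Z-e^{-i\tau L'})\{Z^m-r_m(Z)\}h(\xi_0).
$$
The operator in braces annihilates the first $J$ eigenvectors of $L$. So the right side has norm at most $e^{-RT\operatorname{Re}\xi_0+o(T)}$. Combining this with (7.6) gives, for $l=O(T)$,
$$
\|w(\xi_l)\|\le e^{o(T)}\Big\{\max_{j\le J}\|w(\xi_j)\|+e^{-RT\operatorname{Re}\xi_0}\Big\}.
$$
Given $u'\to x+iy$ with $y\ge0$, choose $l$ and $\xi_0$ so that $\xi_l=u'$ and $\xi_0\to x-i\pi\kappa$. The points $\xi_0,\dots,\xi_J$ accumulate only on the segment in (7.4). Letting $T\to\infty$ and then $R\to\infty$ proves (7.4). Negative $y$ follows by symmetry.

*Step 3: the case $\kappa=0$.* We use only the following consequence of (7.4):
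$$
v(x+iy)\le\max\{v(x),-\omega_0(x)\}. \tag{7.7}
$$
By the three-lines theorem, $m(x)=\max\{\sup_yv(x+iy),-\omega_0(x)\}$ is convex. It is nonpositive on $(0,\infty)$, and hence nonincreasing. By (7.7) and Step 1, $m(a)\le-1$. Therefore $m(x)\le-\min(x/a,1)$, as required.

*Step 4: the case $0<\kappa<\infty$.* For $\epsilon>0$, put $\Psi=v+\omega_\kappa-\epsilon\operatorname{Re}u$, and suppose that $m=\sup_{\mathcal S_\kappa}\Psi>0$. By (7.4) and Lemma 1, $\Psi\le m$ on all of $\mathbb C_+$.

On the strip, $\limsup\Psi\le0$ as $\operatorname{Re}u\to0$, and $\Psi\to-\infty$ as $\operatorname{Re}u\to\infty$. Also $\Psi<0$ on $U$. In the connected open set $\operatorname{int}\mathcal S_\kappa\setminus U$ the function $\Psi$ is subharmonic, so $\Psi<m$ there. Thus $m$ is attained at a point $u_0$ with $|\operatorname{Im}u_0|=\pi\kappa$.

Take a small disc inside this open set, tangent to the edge at $u_0$, with center $u_1$ and radius $r_0$. On the circle $|u-u_1|=r_0/2$ we have $\Psi\le m-c$. The maximum principle in the annulus gives
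$$
\Psi(u)\le m-c\log_2\big(r_0/|u-u_1|\big),\qquad r_0/2\le|u-u_1|\le r_0 .
$$
Since $\Psi\le m$ everywhere, the mean of $\Psi$ over a small circle $|u-u_0|=r$ is at most $m-c'r$, with $c'>0$.

On the other hand, $v$ is subharmonic near $u_0$ and $\omega_\kappa$ is $C^1$ there. So the same mean is at least $m-o(r)$, a contradiction. Hence $\Psi\le0$ on the strip, and by (7.4) and Lemma 1 also on $\mathbb C_+$. Let $\epsilon\downarrow0$. ∎

**Proof of Theorem 3.** It suffices to consider an arbitrary sequence of admissible pairs $(L,f)$. If $\kappa<\infty$, the min–max principle shows that their counting functions satisfy the hypothesis of Theorem 2.

By (2.1) and Bernstein's theorem, the bias of $\hat h$ in $\|\cdot\|_U$ is $O(n^{-1})$. Its squared stochastic error is $n^{-1}\chi^2_{D_nP_n}$. Hence the event $\mathcal E=\{\|\hat h-h\|_U\le\rho_n\}$ has probability at least $1-e^{-cT^2}$. Our estimators have norm at most $T$, so the complement of $\mathcal E$ contributes negligibly.

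On $\mathcal E$, we have $h\in\mathcal C_n$, and every $h'\in\mathcal C_n$ satisfies $\|h-h'\|_U\le3\rho_n$. Theorem 2, applied to the worst trajectory within this distance of $h$, gives (4.1) uniformly over $\mathcal C_n$. This proves (4.3).

Now fix $\ell<\ell'<\ell''<1/a_\kappa$, and choose $r<1$ with $\ell'\ln(1/r)<\ell''(1-r)$. By (3.3), there is a fixed integer $q$ such that
$$
\omega_\kappa(u)\ge\ell''(1-r)/q\quad\text{on the circle }|u-1/q|=r/q.
$$
For $m=\lfloor\ell'T/q\rfloor$, Cauchy's inequalities and (4.1) give
$$
\|S_{q,m}(h-h')\|\le(m+1)\,r^{-m}\exp\{-T\ell''(1-r)/q+o(T)\}\le e^{-cT}. \tag{7.8}
$$
Thus $(q,m)$ is admissible on $\mathcal E$ for large $n$. Consequently $\ell T\le(1-\eta)\hat q\hat m$ for some fixed $\eta>0$.

Since $h\in\mathcal C_n$, admissibility of $(\hat q,\hat m)$ and (2.3) give
$$
\|\hat f-\chi_{\hat q,\hat m}(L)f\|\le e^{-\sqrt T}.
$$
We have $0\le\chi_{\hat q,\hat m}\le1$. For $\lambda\le\ell T$, the Poisson tail bound gives $1-\chi_{\hat q,\hat m}(\lambda)\le e^{-\eta^2\hat m/2}$, and $\hat m\ge\sqrt T$. This proves (4.2). ∎

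**Proof of Theorem 4.** By the proof of Theorem 3 and Step 3 above, it suffices to establish (7.7). Use (7.5) and (7.6) with $\tau=1/T$ and $\xi_0\to x$.

In class (I), $L$ and $L'$ commute. Then $\|G_j\|=\|G_0\|\le\|w(\xi_0)\|+\|w(\xi_1)\|$ for all $j$, and (7.7) follows.

In class (II), let $\theta$ and $\theta'$ be the two conductivities, and put $\beta=\theta-\theta'$. Both operators annihilate constants, so we may subtract the mean of $f$ from $f$ and $f'$. We claim that
$$
\|\beta\|_{C^1}\|h(a)\|\le e^{-T+o(T)}. \tag{7.9}
$$
Assume this for the moment. Since $\|h(x)\|$ is log-convex and nonincreasing, $\|\beta\|_{C^1}\|h(x)\|\le e^{-T\omega_0(x)+o(T)}$. Duhamel's formula and elliptic regularity give, for each small $\eta>0$ and large $T$,
$$
\|G_j\|\le C\tau\|\beta\|_{C^1}\|Lh(\operatorname{Re}\xi_0)\|\le C_\eta\tau\|\beta\|_{C^1}\|h(x-\eta)\|.
$$
Inserting this in (7.6) and letting $\eta\downarrow0$ proves (7.7).

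To prove (7.9), put $g=h(a)$ and
$$
H=\nabla\cdot(\beta\nabla g)=\partial_uw(a)+L'w(a).
$$
Since $v(a)\le-1$, Cauchy's formula gives $\|w(a)\|+\|\partial_uw(a)\|\le e^{-T+o(T)}$. Every Sobolev norm of $w(a)$ is at most $e^{o(T)}$, by elliptic regularity, which is uniform in the class. Interpolation then gives $\|H\|\le e^{-T+o(T)}$.

We use an identity in the manner of Alessandrini (1986). Almost everywhere, $\nabla\cdot(|\beta|\nabla g)=\operatorname{sgn}(\beta)H$. Integration by parts yields
$$
\int|\beta|\,|\nabla g|^2\le\|H\|\,\|g\|. \tag{7.10}
$$
The Landau–Kolmogorov inequality with derivatives of order $\lceil T\rceil$ gives
$$
\|\beta\|_{C^1}\le CT^\varsigma\max(\|\beta\|_\infty,e^{-T}).
$$
Thus (7.9) is immediate unless both $\|\beta\|_\infty$ and $\|g\|$ exceed $e^{-T}$. In that case $|\beta|\ge\|\beta\|_\infty/2$ on a ball $\mathcal B$ of radius $cT^{-\varsigma}$.

We now use Theorem 1.15 of Laurent and Léautaud (2021), with the uniformity in the center stated immediately after it. On a compact connected Riemannian manifold, every sum $\varphi$ of Laplace eigenfunctions with eigenvalues at most $\lambda$ satisfies
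$$
\|\varphi\|\le\exp\{C(1+\sqrt\lambda)(1+\ln(1/r))\}\,\|\varphi\|_{L^2(\mathcal B_r)}
$$
for every ball $\mathcal B_r$ of radius $r\le1$. This applies to $L$. Indeed, $L$ is the positive Laplacian of the metric $\theta^{-1}dt^2+\theta^d\,ds^2$ on $\mathbb T^d\times\mathbb T$, restricted to functions independent of $s$.

Let $g_1$ be the part of $g$ with eigenvalues at most $3T/a$, so that $\|g-g_1\|\le e^{-3T+o(T)}$. Let $\bar g$ be the mean of $g$ over $\mathcal B$. The function $g_1$ has mean zero, and constants are eigenfunctions. So the spectral inequality and Poincaré's inequality on $\mathcal B$ give
$$
\|g_1\|\le\|g_1-\bar g\|\le e^{C\sqrt T\ln T}\|g_1-\bar g\|_{L^2(\mathcal B)}\le e^{o(T)}\big(\|\nabla g\|_{L^2(\mathcal B)}+e^{-3T}\big).
$$
Since $\|g\|>e^{-T}$, it follows that $\|g\|\le e^{o(T)}\|\nabla g\|_{L^2(\mathcal B)}$. Now (7.10) gives $\|\beta\|_\infty\|g\|\le e^{o(T)}\|H\|$, which proves (7.9). ∎

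### 7.4. The discrete model

**Proof of Theorem 5.** *Lower bound.* The two known-operator hypotheses of Section 7.2 are also asymptotically indistinguishable in (1.2), for every design. They give the bound $c(\ln n)^{-2\sigma}$. So assume that $M^{\bar\gamma}\le\ln n$.

We shall construct two trajectories that coincide at all design points. After adding points, we may assume that the $u_l$ are distinct and that $M$ exceeds a large constant. Move eigenvalues to
$$
\mu_j=c_0j^{\bar\gamma}\quad(M<j\le2M),\qquad\mu_*=c_0(qM)^{\bar\gamma},
$$
where $q$ is a large fixed integer. By Lemma 3, some sum $e^{-\mu_*u}-\sum c_je^{-\mu_ju}$ vanishes at every $u_l$. Since $|\mu_i-\mu_j|\ge c_0M^{\bar\gamma-1}|i-j|$,
$$
|c_j|\le\exp\{-ac_0(q^{\bar\gamma}-2^{\bar\gamma})M^{\bar\gamma}\}\,(2eq^{\bar\gamma})^M\le e^{-M}.
$$
Normalize this sum and apply the rotation of Section 7.2 with $\vartheta=\pi$. By (7.3), with $\epsilon\le Me^{-M}$, both operators are admissible. By (7.2), the two laws of the data are identical, while $\|f_0-f_1\|\ge cM^{-\bar\gamma\sigma}$.

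*Upper bound.* For bounded $\Lambda$ the zero estimator suffices, so let $\Lambda\to\infty$. Put
$$
J=\lfloor\Lambda^{1/\bar\gamma}/20\rfloor,\qquad\Delta=\min(a/2,\,b-a),\qquad v_l=a+(l-1)\Delta/(2J),\quad l\le J.
$$
Observe each $v_l$ at least $\lfloor M/J\rfloor$ times, average, and apply $\Pi_n$. By (2.1) and Markov's inequality, this estimates every $h(v_l)$ within $n^{-1/3}$, except with probability $O(n^{-1/4})$.

Choose a trajectory $h'$ with $\|f'\|\le A$ that fits these estimates within $2n^{-1/3}$. Outside the exceptional event, $w=h-h'$ satisfies $\|w(v_l)\|\le3n^{-1/3}$. For $u\in U'=[a+\Delta/2,\,a+\Delta]$,
$$
\sum_l\prod_{i\ne l}\frac{|u-v_i|}{|v_l-v_i|}\le\frac{(4J)^{J-1}}{(J-1)!}\le11^J,\qquad\text{and}\qquad11^Jn^{-1/3}\le n^{-1/5}. \tag{7.11}
$$

Suppose that $\gamma\le1$. For each $\lambda\ge0$, polynomial interpolation of $e^{-u\lambda}$ at the points $v_l$ has error on $U'$ at most
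$$
\lambda^Je^{-a\lambda}\Delta^J/J!\le2^{-J}.
$$
The spectral theorem and (7.11) give $\|w(u)\|\le3n^{-1/5}+2A\,2^{-J}\le e^{-c\Lambda}$ on $U'$.

Suppose that $\gamma>1$. Fix $J-1$ distinct nonnegative numbers that include $\lambda_1(L),\dots,\lambda_{J-1}(L)$. Adjoin an arbitrary $\lambda'\ge0$, or a fixed extra point if $\lambda'$ is already present. Apply Lemma 3 with $x_l=v_l$, $x_*=u$ and $t_0=0$. It gives Borel functions $c_l$ such that
$$
e^{-u\lambda}=\sum_lc_l(\lambda')e^{-v_l\lambda}\quad\text{for }\lambda\in\{\lambda_1,\dots,\lambda_{J-1},\lambda'\},\qquad\sum_l\sup|c_l|\le11^J.
$$
In $w(u)-\sum_lc_l(L')w(v_l)$, the contribution of $h'$ vanishes, and so does that of the first $J-1$ eigenvectors of $L$. Therefore, on $U'$,
$$
\|w(u)\|\le3n^{-1/5}+(1+11^J)Ae^{-a\lambda_J}\le e^{-c\Lambda},
$$
because $\lambda_J\ge c\Lambda$ and $J=o(\Lambda)$.

In both cases, apply Theorem 2 on $U'$, with $\kappa=\infty$ and with $c\Lambda$ in place of $T$. As in (7.8), there are a fixed $q$ and $m\asymp\Lambda$ such that $\|S_{q,m}w\|\le e^{-c\Lambda}$. By (2.3) and the Poisson tail bound, the estimator $S_{q,m}h'$ has risk $O(\Lambda^{-2\sigma})+O(n^{-1/4})=O(\Lambda^{-2\sigma})$. ∎
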